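\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\1}{\mathbf{1}}
\newcommand*{\scrH}{\mathscr{H}}
\newcommand*{\sfT}{\mathsf{T}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Constants in the Concentration of Broadcast Models on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shriver proved that broadcast models with Lipschitz transition kernels satisfy a Gaussian concentration inequality. We show that the best constant in this inequality is governed by the variance of the Ising magnetization on the same tree. No 1-Lipschitz function of any such model has a larger variance, and the optimal sub-Gaussian variance proxy is at most $3/2$ times the Ising variance. The two are equal on every tree when the kernels are sufficiently contracting, and on complete trees of large degree for every contraction rate. They are not always equal: equality can fail on complete $d$-ary trees for each $2\le d\le 6$.
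\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Fix a Polish metric space $(\scrH,d)$ whose diameter is at most 1, and a finite rooted tree $T=(V,E)$ with $n$ vertices. Equip $\scrH^V$ with the normalized Hamming metric $\frac1n\sum_v d(x_v,y_v)$. We write $\bar d$ for the $L^1$ transportation distance between probability measures and $D(\cdot\|\cdot)$ for relative entropy.

In a broadcast model on $T$, the state of each vertex $v$ other than the root is drawn from a kernel $q_v$ evaluated at the state of its parent $\pi(v)$. The joint law $\nu$ is called a Markov measure indexed by $T$. For $b\in[0,1)$, let $C(T,b)$ be the least $C$ such that
\begin{equation}\label{eq:C}
 \int e^{n\lambda f}\,d\nu\le e^{\lambda^2C^2/8}\qquad(\lambda\in\RR)
\end{equation}
for every $\scrH$, every Markov measure whose kernels are $b$-Lipschitz with respect to $\bar d$, and every 1-Lipschitz $f$ of mean zero. By a theorem of Bobkov and G\"otze \cite{BG}, a measure $\nu$ satisfies \eqref{eq:C} for all such $f$ if and only if
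\[ \bar d(\mu,\nu)\le\frac Cn\sqrt{\frac12D(\mu\|\nu)}\qquad\text{for all }\mu\in\Prob(\scrH^V). \]

Extending inequalities of McDiarmid \cite{McD} and Marton \cite{Marton}, Shriver \cite{Shriver} proved that
\[ \frac{1-b^2}{4}\,\Delta^2\le C(T,b)^2\le\Delta^2,\qquad\text{where}\quad \Delta^2=\sum_{v\in V}\Big(\sum_{u\ge v}b^{d(v,u)}\Big)^2 \]
and the inner sum runs over $v$ and its descendants. The ratio of these bounds is at least 4, and it is unbounded as $b\to1$. The lower bound comes from the Ising model, where the number of ones has variance $\frac14\sum_{u,v}b^{d(u,v)}$. The natural guess for the optimal constant is therefore
\begin{equation}\label{eq:guess}
 C(T,b)^2=\sum_{u,v\in V}b^{d(u,v)} .
\end{equation}
We prove that \eqref{eq:guess} is always correct up to a factor $3/2$, that it is exactly correct in a range which does not depend on the size of the tree, and that it is false in general.

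Our main result allows each kernel $q_v$ its own Lipschitz constant $b_v\in[0,1]$, which we attach to the edge above $v$. It also allows each vertex a weight $w_v\ge0$. Let $b_{uv}$ be the product of the edge constants along the path from $u$ to $v$, with $b_{vv}=1$, and put
\[ S=\sum_{u,v\in V}w_uw_vb_{uv},\qquad \delta(v)=\sum_{u\ge v}w_ub_{vu},\qquad \Theta=\max_{v\in V}\sum_{u\ge v}b_{vu}\,\delta(u)^2 . \]

\begin{thm}\label{thm:main}
There are absolute constants $K,\eps_0>0$ with the following property. Let $\nu$ be an $\scrH$-valued Markov measure indexed by $T$ in which each kernel $q_v$ is $b_v$-Lipschitz. Let $f\colon\scrH^V\to\RR$ have mean zero and satisfy $|f(x)-f(y)|\le\sum_vw_v\,d(x_v,y_v)$.
\begin{enumerate}
\item[(i)] We have $\Var_\nu f\le S/4$.
\item[(ii)] For all $\lambda\in\RR$,
\[ \log\int e^{\lambda f}\,d\nu\le\frac{\lambda^2S}{8}\,\min\Big\{\frac32,\ 1+K\lambda^2\Theta\Big\}. \]
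\item[(iii)] If $b_v^2\,\delta(v)\le\eps_0\,\delta(\pi(v))$ for every $v$ other than the root, then for all $\lambda\in\RR$,
\[ \log\int e^{\lambda f}\,d\nu\le\frac{\lambda^2S}{8}. \]
\end{enumerate}
\end{thm}

For every choice of $T$, $(b_v)$ and $(w_v)$, the Ising model attains equality in (i). In particular $S$ cannot be lowered in (iii). For the constant in \eqref{eq:C} this gives the following.

\begin{cor}\label{cor:constant}
Let $S=\sum_{u,v}b^{d(u,v)}$. For every finite rooted tree $T$ and every $b\in[0,1)$,
\[ S\le C(T,b)^2\le\tfrac32S . \]
Moreover $C(T,b)^2=S$ in each of these cases:
\begin{enumerate}
\item[(i)] $T$ is arbitrary and $b\le\eps_0$;
\item[(ii)] $T$ is a complete $d$-ary tree of any depth with $d\ge1/\eps_0$, and $b$ is arbitrary.
\end{enumerate}
\end{cor}

Neither the restriction on $b$ nor the restriction on $d$ can be removed.

\begin{thm}\label{thm:failure}
We have $C(T,b)^2>\sum_{u,v}b^{d(u,v)}$ in each of these cases:
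\begin{enumerate}
\item[(i)] $T$ consists of a root with two children, and $b<1$ is close enough to 1;
\item[(ii)] $2\le d\le6$, $d^{-3/4}\le b<1$, and $T$ is a sufficiently deep complete $d$-ary tree.
\end{enumerate}
\end{thm}

Since weights may vanish, Theorem \ref{thm:main} applies to marginals, including the marginal on the leaves suggested in \cite{Shriver}. A sequence $\mu_k\in\Prob(\scrH^{A_k})$ is a \emph{L\'evy family} if, for each $t>0$, the supremum of $\mu_k\{f>t\}$ over 1-Lipschitz $f$ of mean zero tends to 0. It is a \emph{normal L\'evy family} if this supremum is at most $c_1e^{-c_2|A_k|t^2}$, with $c_1,c_2>0$ independent of $k$ and $t$.

\begin{cor}\label{cor:levy}
For each $k$, fix a finite rooted tree, edge constants in $[0,1]$, and a nonempty set of vertices $A_k$. Put $S_k=\sum_{u,v\in A_k}b_{uv}$. The marginals on $A_k$ form a L\'evy family for every choice of Markov measures with these Lipschitz constants if and only if $S_k=o(|A_k|^2)$. They form a normal L\'evy family for every such choice if and only if $S_k=O(|A_k|)$.
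\end{cor}

Here the Lipschitz constants need not be bounded away from 1.

\subsection{Directions for further work}
We do not determine $C(T,b)$ when \eqref{eq:guess} fails. The supremum of $C(T,b)^2/S$ lies in $(1,3/2]$, and it would be interesting to know its value.

The constant $\eps_0$ produced by our proof is small, and we have not optimized it. Theorem \ref{thm:failure} shows that Corollary \ref{cor:constant}(i) cannot extend to $b=6^{-3/4}\approx0.26$. The polynomial behind that theorem changes sign between $d=6$ and $d=7$. Does \eqref{eq:guess} hold on all complete $d$-ary trees with $d\ge7$?

\subsection{Overview}
Section \ref{sec:defs} introduces an inequality for pairs of measures, and shows how it behaves under mixtures and products. Section \ref{sec:proof} deduces Theorem \ref{thm:main} by induction from the leaves to the root, and Section \ref{sec:cors} proves the corollaries. The lower bounds are in Section \ref{sec:ising}. Section \ref{sec:comparison} discusses earlier work.

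\section{Definitions and Lemmas}\label{sec:defs}

The letters $c$ and $K$ denote positive absolute constants, which may change from line to line. For $\delta\ge0$ we write
\[ \hat\delta=\min\{\delta,1\},\qquad\psi(\delta)=\delta^2\hat\delta^2=\min\{\delta^2,\delta^4\}. \]
We use the convention $0/0=0$.

\subsection{Tree notation}
We follow the notation of \cite{Shriver}. The root is $\rho$, and $v\le u$ means that $v$ lies on the path from $\rho$ to $u$. The last common ancestor of $u$ and $u'$ is $u\wedge u'$. The set of descendants of $v$ at distance $k$ is $D_k(v)$, so $D_1(v)$ is the set of its children.

\subsection{Markov measures indexed by trees}
A root law $\nu_\rho$ and kernels $q_v\colon\scrH\to\Prob(\scrH)$ define the Markov measure
\[ \nu(dx)=\nu_\rho(dx_\rho)\prod_{v\ne\rho}q_v(dx_v|x_{\pi(v)}). \]
The kernel $q_v$ is $b_v$-Lipschitz if $\bar d(q_v(\cdot|x),q_v(\cdot|x'))\le b_v\,d(x,x')$ for all $x,x'$. These definitions also make sense when the state space depends on the vertex.

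\begin{lem}\label{lem:finite}
It suffices to prove Theorem \ref{thm:main} when each vertex $v$ has a finite state space $\scrH_v\subseteq\scrH$.
\end{lem}
\begin{proof}
Fix $\eps>0$ and $o\in\scrH$. Finitely supported measures are $\bar d$-dense, so we may replace $\nu_\rho$ by one within distance $\eps$. Let $\scrH_\rho$ be its support.

Suppose $\scrH_{\pi(v)}$ has been chosen. Its points are at positive distance from each other. So there are finitely supported measures $q'(\cdot|x)$, $x\in\scrH_{\pi(v)}$, within $\eps$ of $q_v(\cdot|x)$, which form a $(1+\eps)b_v$-Lipschitz kernel. (If $b_v=0$, use one approximation for all $x$.) Mix each of them with the point mass at $o$, giving the latter weight $\eps/(1+\eps)$. The resulting kernel is $b_v$-Lipschitz and within $2\eps$ of $q_v$. Let $\scrH_v$ be the union of its supports.

Coupling the original and new models from the root downward gives $\EE\,d(X_v,\tilde X_v)\le\EE\,d(X_{\pi(v)},\tilde X_{\pi(v)})+2\eps$. The functions $f$, $f^2$ and $e^{\lambda f}$ are bounded and Lipschitz, so their integrals converge as $\eps\to0$.
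\end{proof}

\subsection{Descendant generating function}
The function $\delta$ is a weighted form of Shriver's descendant generating function. It satisfies
\[ \delta(v)=w_v+\sum_{u\in D_1(v)}b_u\delta(u). \]
Define the share of $u$ in the sum for its parent, and the sum of the squared shares at $v$, by
\[ \theta_u=\frac{b_u\delta(u)}{\delta(\pi(u))},\qquad\chi_v=\sum_{u\in D_1(v)}\theta_u^2 . \]
For $v<u$ let $\theta_{vu}=\prod_{v<u'\le u}\theta_{u'}$. Then
\begin{equation}\label{eq:shares}
 \delta(v)\,\theta_{vu}=b_{vu}\,\delta(u),\qquad\sum_{u\in D_k(v)}\theta_{vu}\le1\quad(k\ge1).
\end{equation}

\begin{lem}\label{lem:S}
$S=\sum_{v\in V}(1-\chi_v)\,\delta(v)^2$.
\end{lem}
\begin{proof}
We have $\delta(v)^2=\sum_{u,u'\ge v}w_uw_{u'}b_{vu}b_{vu'}$. The pairs which descend from a common child of $v$ contribute $\chi_v\delta(v)^2$. The other pairs are those with $u\wedge u'=v$, and for them $b_{vu}b_{vu'}=b_{uu'}$. Now sum over $v$.
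\end{proof}

\subsection{An inequality for pairs of measures}
In the rest of this section all spaces are finite pseudometric spaces, products carry the sum of the pseudometrics, and $Pf=\int f\,dP$.

Let $0<p\le r<1$ and $s=r-p$, and put $\phi(x)=x(1-x)$. The relative entropy of the Bernoulli laws with parameters $r$ and $p$ is
\begin{equation}\label{eq:D}
 D(r\|p)=\int_0^s\frac{t\,dt}{\phi(r-t)}\ge\frac{s^2}{2(1-p)} .
\end{equation}

\begin{defn}
An ordered pair $(P,P')$ of probability measures on $\Omega$ \emph{satisfies $\sfT(\Lambda,\Gamma)$} if the following holds. For all 1-Lipschitz $f,f'$ and all $0<p\le r<1$, with $s=r-p$, there is a function $\xi$ on $\Omega$ such that
\begin{equation}\label{eq:sel}
 0\le\xi\le1-p,\qquad P'\xi=s,\qquad\Var_{P'}\xi\le\Gamma(1-p)s,
\end{equation}
and
\begin{equation}\label{eq:T}
 r\log Pe^f+(1-r)\log P'e^{f'}\le\Lambda+D(r\|p)+pPf+(1-p)P'f'+P'[\xi(f-f')].
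\end{equation}
We call $\xi$ a \emph{selection}.
\end{defn}

In our application $P$ and $P'$ are the laws of a subtree given two states at its root, or at the parent of its root. Exponential tilting changes the relative weight of the first state from $p$ to $r$. The selection records where the surplus mass $s$ is placed when it is transported back.

Taking $r=p$ in \eqref{eq:T} and letting $p\to1$ or $p\to0$ gives
\begin{equation}\label{eq:single}
 \log Pe^f\le\Lambda+Pf,\qquad\log P'e^{f'}\le\Lambda+P'f'.
\end{equation}
The constant $\xi=s$ always satisfies \eqref{eq:sel}. We will use it together with the observation that $\bar d(P,P')\le\delta$ implies
\begin{equation}\label{eq:const}
 rPf+(1-r)P'f'\le s\delta+pPf+(1-p)P'f'+sP'(f-f').
\end{equation}

\subsection{Mixtures}
Mixing does not increase $\Lambda$.

\begin{lem}\label{lem:mix}
Let $(P^i)$ be a finite family of probability measures on $\Omega$. Suppose that for all $i,j$, including $i=j$, the pair $(P^i,P^j)$ satisfies $\sfT(\Lambda,\Gamma)$ and $\bar d(P^i,P^j)\le\delta$. Then any pair $(P,P')$ of mixtures of the $P^i$ satisfies $\sfT(\Lambda,\Gamma+8\hat\delta)$.
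\end{lem}

\begin{proof}
It is enough to treat the case $s\le2(1-p)\delta$. Indeed, this case includes $s=0$, so it yields \eqref{eq:single} for $P$ and $P'$. If $s>2(1-p)\delta$, then $D(r\|p)\ge s\delta$ by \eqref{eq:D}. Since $\bar d(P,P')\le\delta$, the constant selection then works by \eqref{eq:single} and \eqref{eq:const}.

\emph{Step 1: the tilted weights.}
Write $P=\sum_{i\in I}\omega_iP^i$ and $P'=\sum_{i\in I'}\omega_iP^i$, with disjoint index sets $I,I'$ and all $\omega_i>0$. Put $f_i=f$ on $I$ and $f_i=f'$ on $I'$. Let
\[ \ell_i=\begin{cases}\log P^ie^{f_i},&\delta>1/8,\\ \max\{\log P^ie^{f_i},\ \Lambda+P^if_i-\delta\},&\delta\le1/8.\end{cases} \]
By \eqref{eq:single}, $\ell_i\le\Lambda+P^if_i$. Define probability vectors $\alpha,\beta$ on $I\cup I'$ as follows. Let $\alpha_i=p\omega_i$ on $I$ and $\alpha_i=(1-p)\omega_i$ on $I'$. On each of $I$ and $I'$ let $\beta_i$ be proportional to $\omega_ie^{\ell_i}$, with total masses $r$ and $1-r$ respectively. Since $\ell_i\ge\log P^ie^{f_i}$,
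\begin{equation}\label{eq:gibbs}
 r\log Pe^f+(1-r)\log P'e^{f'}-D(r\|p)\le\sum_i\beta_i\Big(\ell_i-\log\frac{\beta_i}{\alpha_i}\Big).
\end{equation}
If $\delta\le1/8$, the $\ell_i$ vary by at most $2\delta$ within each of $I$ and $I'$. Hence, for all $i$,
\begin{equation}\label{eq:ratio}
 \beta_i/\alpha_i\ge(1-2\delta)e^{-2\delta}\ge1-4\delta\ge\tfrac12\qquad(\delta\le1/8).
\end{equation}
For every value of $\delta$ we therefore have $1-\beta_i/\alpha_i\le8\hat\delta$.

\emph{Step 2: decomposition into pairs.}
Call $i$ a source if $\beta_i>\alpha_i$ and a sink if $\beta_i<\alpha_i$. Choose $F_{ij}\ge0$, for sources $i$ and sinks $j$, with
\[ \sum_jF_{ij}=\beta_i-\alpha_i,\qquad\sum_iF_{ij}=\alpha_j-\beta_j . \]
Since $\sum_{I'}(\alpha_i-\beta_i)=s\ge0$, we can match the sources in $I'$ entirely to sinks in $I'$, and we do so. The total flow from $I$ to $I'$ is then $s$.

For each $e=(i,j)$ with $F_e>0$, put $t_e=F_e/(\beta_i-\alpha_i)$ and $t'_e=F_e/(\alpha_j-\beta_j)$, and set
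\[ M_e=t_e\alpha_i+t'_e\alpha_j=t_e\beta_i+t'_e\beta_j,\qquad p_e=\frac{t_e\alpha_i}{M_e},\qquad r_e=\frac{t_e\beta_i}{M_e},\qquad s_e=r_e-p_e=\frac{F_e}{M_e}. \]
The $t_e$ sum to 1 at each source, and the $t'_e$ sum to 1 at each sink. So the right side of \eqref{eq:gibbs} equals
\begin{equation}\label{eq:split}
 \sum_{e=(i,j)}M_e\big[r_e\ell_i+(1-r_e)\ell_j-D(r_e\|p_e)\big]+\sum_{i:\,\alpha_i=\beta_i}\alpha_i\ell_i .
\end{equation}
We claim that the bracket is at most
\begin{equation}\label{eq:component}
 \Lambda+p_eP^if_i+(1-p_e)P^jf_j+P^j[\xi_e(f_i-f_j)]
\end{equation}
for some $\xi_e$ satisfying \eqref{eq:sel} with $P^j,p_e,s_e$ in place of $P',p,s$. If $\ell_i=\log P^ie^{f_i}$ and $\ell_j=\log P^je^{f_j}$, this is the hypothesis. Otherwise $\delta\le1/8$, and \eqref{eq:ratio} gives $(1-r_e)/(1-p_e)\ge1/2$, so that $s_e\le\min\{r_e,1-r_e\}$. At least one of $\ell_i,\ell_j$ equals the second term of its maximum. Thus
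\[ r_e\ell_i+(1-r_e)\ell_j\le\Lambda+r_eP^if_i+(1-r_e)P^jf_j-s_e\delta , \]
and $\xi_e=s_e$ works by \eqref{eq:const}.

\emph{Step 3: the selection.}
For $j\in I'$, let $E_j$ be the set of $e=(i,j)$ with $i\in I$ and $F_e>0$, and put $\xi_j=\omega_j^{-1}\sum_{e\in E_j}M_e\xi_e$. The last term in \eqref{eq:component} vanishes unless $e$ lies in some $E_j$. Hence \eqref{eq:split} is at most
\[ \Lambda+pPf+(1-p)P'f'+\sum_{j\in I'}\omega_jP^j[\xi_j(f-f')]. \]
We have $\sum_{e\in E_j}M_e(1-p_e)\le\alpha_j=(1-p)\omega_j$, so $0\le\xi_j\le1-p$. The means $\bar\xi_j=P^j\xi_j=\omega_j^{-1}\sum_{e\in E_j}F_e$ satisfy
\[ \sum_{j\in I'}\omega_j\bar\xi_j=s,\qquad\bar\xi_j\le8\hat\delta(1-p), \]
the latter by Step 1. By the triangle and Cauchy--Schwarz inequalities,
\[ \sqrt{\Var_{P^j}\xi_j}\le\frac1{\omega_j}\sum_{e\in E_j}\sqrt{\Gamma M_e(1-p_e)F_e}\le\sqrt{\Gamma(1-p)\bar\xi_j}. \]
Draw $j\in I'$ with probability $\omega_j$, and then draw $X$ from $P^j$, so that $X$ has law $P'$. Then
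\[ \Var\xi_j(X)\le\sum_{j\in I'}\omega_j\big(\Var_{P^j}\xi_j+\bar\xi_j^{\,2}\big)\le(\Gamma+8\hat\delta)(1-p)s . \]
The conditional expectation of $\xi_j(X)$ given $X$ is the required selection.
\end{proof}

\subsection{Products}

\begin{lem}\label{lem:prod}
For $0\le k\le N$, let $P_k,P'_k$ be probability measures on $\Omega_k$ with $\bar d(P_k,P_k')\le a_k$. Suppose that $P_0,P_0'$ are point masses, and that $(P_k,P_k')$ satisfies $\sfT(\Lambda_k,\Gamma_k)$ for $k\ge1$. Put
\[ \delta=\sum_{k=0}^Na_k,\qquad\theta_k=\frac{a_k}\delta,\qquad\chi=\sum_{k=1}^N\theta_k^2,\qquad\Gamma=\sum_{k=1}^N\theta_k\Gamma_k . \]
Then the pair $P=\bigotimes_kP_k$, $P'=\bigotimes_kP_k'$ satisfies $\sfT(\kappa+\sum_{k\ge1}\Lambda_k,\ \Gamma)$ for each of the following values of $\kappa$:
\begin{enumerate}
\item[(a)] $\frac18(\delta^2-\max_{k\ge1}a_k^2)$, where the maximum is 0 if $N=0$;
\item[(b)] $\frac18\delta^2-c\,\psi(\delta)$;
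\item[(c)] $(1-\chi)\big[\frac18\delta^2-c\,\delta^4+K\chi\,\delta^3(\delta+\Gamma)\big]$, provided $\delta\le1/8$.
\end{enumerate}
The value in {\rm(a)} is at most $\frac3{16}(1-\chi)\delta^2$.
\end{lem}

\begin{proof}
Order the factors so that $a_1=\max_{k\ge1}a_k$. Since $\sum_{k\ge1}\theta_k\le1$,
\begin{equation}\label{eq:light}
 \sum_{k\ge2}\theta_k^2\le\theta_1\sum_{k\ge2}\theta_k\le\frac{1-\chi}2 .
\end{equation}
This proves the last assertion.

Fix $f,f',p,r$, and a set $I\subseteq\{1,\dots,N\}$ to be chosen later. Put
\[ \eta_k=\frac{\theta_ks}r,\qquad m_0=r,\qquad m_k=(1-\eta_k)m_{k-1},\qquad A_k=a_0+\dots+a_k . \]
Then $m_N\ge r(1-\sum_{k\ge1}\eta_k)\ge p$. Define
\[ G_k(R)=\eta_ka_kR-D\big(R\,\|\,(1-\eta_k)R\big). \]
Let $\tilde G_k(R)=G_k(R)$ if $k\in I$ and $R\le(1+r)/2$, and let $\tilde G_k(R)=0$ otherwise.

\emph{Step 1: a martingale of selections.}
Let $(Z_k,Z_k')$ be independent optimal couplings of the pairs $(P_k,P_k')$. Define
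\[ f_k(z_0,\dots,z_k)=\log\int e^f\,dP_{k+1}\cdots dP_N , \]
and define $f_k'$ in the same way from $f'$ and $P'_{k+1},\dots,P'_N$. These functions are 1-Lipschitz. We construct a martingale $R_k\in[m_k,1]$ for the filtration generated by the couplings, with $R_0=r$, and follow the quantity
\[ J_k=\EE\big[m_kf_k(Z_{\le k})+(R_k-m_k)f_k(Z'_{\le k})+(1-R_k)f_k'(Z'_{\le k})\big]. \]
Note that $J_0$ is the left side of \eqref{eq:T}.

Condition on $Z_{<k}=z$ and $Z'_{<k}=z'$. Abbreviate $R=R_{k-1}$, $m=m_{k-1}$, $\eta=\eta_k$, and
\[ g=f_k(z,\cdot),\qquad h=f_k(z',\cdot),\qquad g'=f_k'(z',\cdot). \]
The integrand of $J_{k-1}$ is
\[ W=m\log P_ke^g+(R-m)\log P_ke^h+(1-R)\log P_k'e^{g'} . \]
We will use the bounds
\begin{equation}\label{eq:moves}
 g\le h+d(z,z'),\qquad P_kh\le P_k'h+a_k .
\end{equation}

Suppose first that $k\in I$ and $R\le(1+r)/2$. Apply $\sfT(\Lambda_k,\Gamma_k)$, with $R$ and $(1-\eta)R$ in place of $r$ and $p$, to the pairs of functions $(g,g')$ and $(h,g')$. Call the selections $\zeta_1$ and $\zeta_2$. Averaging the two inequalities with weights $m/R$ and $1-m/R$ gives
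\begin{align*}
 W\le{}&\Lambda_k+D\big(R\,\|\,(1-\eta)R\big)+m_kP_kg+(1-\eta)(R-m)P_kh+\big(1-(1-\eta)R\big)P_k'g'\\
 &+\tfrac mR\,P_k'[\zeta_1(g-g')]+\big(1-\tfrac mR\big)P_k'[\zeta_2(h-g')].
\end{align*}
Define $R_k$, as a function of $Z_k'$, by
\[ R_k=(1-\eta)R+\tfrac mR\,\zeta_1+\big(1-\tfrac mR\big)\zeta_2 . \]
By \eqref{eq:sel}, $R_k$ lies in $[m_k,1]$ and has conditional mean $R$. Since $(1-\eta)R\ge m_k\ge p$, its conditional variance is at most $\Gamma_k(1-p)\eta R$. Using \eqref{eq:moves} and $P_k'\zeta_1=\eta R$, we obtain
\begin{equation}\label{eq:onestep}
\begin{split}
 W\le{}&m_kP_kg+P_k'\big[(R_k-m_k)h+(1-R_k)g'\big]\\
 &+\Lambda_k+\eta m\,d(z,z')+(R-m_k)a_k-\tilde G_k(R).
\end{split}
\end{equation}
Here we used the identity $(1-\eta)(R-m)=(R-m_k)-\eta R$.

In all other cases put $R_k=R$. By \eqref{eq:single},
\[ W\le\Lambda_k+mP_kg+(R-m)P_kh+(1-R)P_k'g', \]
and \eqref{eq:onestep} again follows from \eqref{eq:moves}.

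Now take expectations in \eqref{eq:onestep}. We have $\EE\,d(Z_{<k},Z'_{<k})\le A_{k-1}$ and $\EE R_{k-1}=r$, and
\[ (m_{k-1}-m_k)A_{k-1}+(r-m_k)a_k=(r-m_k)A_k-(r-m_{k-1})A_{k-1}. \]
Summing over $k$ therefore gives
\[ J_0\le J_N+\sum_k\Lambda_k+(r-m_N)\delta-\sum_k\EE\tilde G_k(R_{k-1}). \]
Let $\xi=\EE[R_N-p\mid Z'_{\le N}]$. Since $m_N\ge p$ and $Pf\le P'f+\delta$,
\[ J_N\le(m_N-p)\delta+pPf+(1-p)P'f'+P'[\xi(f-f')]. \]
Orthogonality of martingale increments shows that, for every $j$,
\begin{equation}\label{eq:varR}
 \Var R_j\le\sum_{k=1}^N\Gamma_k(1-p)\eta_kr=\Gamma(1-p)s .
\end{equation}
Thus $\xi$ satisfies \eqref{eq:sel}. Moreover \eqref{eq:T} holds with $\Lambda=\kappa_I+\sum_k\Lambda_k$, where
\[ \kappa_I=Y-\sum_{k\in I}\EE\tilde G_k(R_{k-1}),\qquad Y=s\delta-D(r\|p). \]
It remains to choose $I$, depending on $p$ and $r$, so that $\kappa_I\le\kappa$. Observe that
\begin{equation}\label{eq:Gr}
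 G_k(r)=\theta_k^2s\delta-D(r\|r-\theta_ks).
\end{equation}

\emph{Step 2: proof of} (a).
Take $I=\{1\}$; if $N=0$, take $I=\emptyset$ and read $\theta_1=0$. Since $R_0=r$ and $\phi\le1/4$,
\[ \kappa_I=(1-\theta_1^2)s\delta-\int_{\theta_1s}^s\frac{t\,dt}{\phi(r-t)}\le(1-\theta_1^2)(s\delta-2s^2)\le(1-\theta_1^2)\frac{\delta^2}8 . \]

\emph{Step 3: proof of} (b).
Take $I=\emptyset$, and put $y=1-2r$. Inserting the bound $1/\phi(x)\ge4+4(1-2x)^2$ in \eqref{eq:D} gives
\[ \frac{\delta^2}8-Y\ge2\Big(s-\frac\delta4\Big)^2+4s^2\Big(\frac{y^2}2+\frac{4ys}3+s^2\Big). \]
The last quadratic form is positive definite. Using the first term when $s\le\delta/8$ and the second when $s>\delta/8$, we get
\begin{equation}\label{eq:Y}
 Y\le\frac{\delta^2}8-c\,\delta^2(y^2+\hat\delta^2).
\end{equation}
This proves (b). We may assume $c\le1$.

\emph{Step 4: proof of} (c).
Let $\delta\le1/8$. The value in (c) is nonnegative, so $I=\emptyset$ works if $Y\le0$. Assume $Y>0$, and take $I=\{1,\dots,N\}$. Since $\phi$ is 1-Lipschitz, \eqref{eq:D} gives $s\delta>s^2/(2\phi(r)+2s)$. Hence
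\begin{equation}\label{eq:ssmall}
 s\le4\delta\,\phi(r)\le\min\{\delta,\ \phi(r)/2\},\qquad\eta_k\le4a_k(1-r).
\end{equation}

We first estimate $\kappa_I$ with each $R_{k-1}$ replaced by its mean $r$. On $[r-s,r]$ we have $|(1/\phi)'|\le4(|y|+2\delta)/\phi(r)^2$. So for $0\le\theta\le1$,
\[ D(r\|r-\theta s)-\theta^2D(r\|r-s)=\theta^2\int_0^s\Big(\frac t{\phi(r-\theta t)}-\frac t{\phi(r-t)}\Big)dt\le K\theta^2(1-\theta)(|y|+\delta)\delta^3 . \]
By Cauchy--Schwarz $\chi^2\le\sum_{k\ge1}\theta_k^3$, so $\sum_{k\ge1}\theta_k^2(1-\theta_k)\le\chi(1-\chi)$. Together with \eqref{eq:Gr} and \eqref{eq:Y}, this yields
\begin{equation}\label{eq:mean}
\begin{split}
 Y-\sum_{k\ge1}G_k(r)&\le(1-\chi)\big[Y+K\chi(|y|+\delta)\delta^3\big]\\
 &\le(1-\chi)\Big[\frac{\delta^2}8-c\,\delta^4+K\chi\,\delta^4\Big].
\end{split}
\end{equation}
In the second line we used $K\chi|y|\delta^3\le c\,\delta^2y^2+K^2\chi^2\delta^4/(4c)$ and enlarged $K$.

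Next we account for the fluctuations of $R_{k-1}$. The function $H(R)=D(R\|(1-\eta_k)R)$ is nonnegative, vanishes at 0, and satisfies
\[ H''(R)=\frac{\eta_k^2}{(1-R)\big(1-(1-\eta_k)R\big)^2}\ge0 . \]
In particular it is nondecreasing. Let $L$ be the tangent line to $G_k$ at $r$. For $R\le(1+r)/2$, \eqref{eq:ssmall} gives $|G_k''(R)|\le128a_k^2/(1-r)$. For $(1+r)/2<R\le1$, it gives
\[ L(R)\le\eta_ka_kR\le4a_k^2(1-r)\le\frac{16a_k^2(R-r)^2}{1-r}. \]
In both ranges, $\tilde G_k(R)\ge L(R)-64a_k^2(R-r)^2/(1-r)$. By \eqref{eq:varR} and \eqref{eq:ssmall} we have $\Var R_{k-1}\le4\Gamma\delta(1-r)$, and so
\[ \EE\tilde G_k(R_{k-1})\ge G_k(r)-256\,\theta_k^2\,\delta^3\,\Gamma . \]
For $k=1$ there is no loss, because $R_0=r$. Finally, \eqref{eq:light} shows that $\sum_{k\ge2}\theta_k^2\le\min\{\chi,1-\chi\}\le2\chi(1-\chi)$. Adding these losses to \eqref{eq:mean} proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

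By Lemma \ref{lem:finite} we may assume that the state spaces are finite. Replacing $f$ by $\lambda f$ multiplies $w$ and $\delta$ by $|\lambda|$, multiplies $S$ and $\Theta$ by $\lambda^2$, and preserves the hypothesis of (iii). So in (ii) and (iii) we may take $\lambda=1$.

Give $\prod_{u\ge v}\scrH_u$ the pseudometric $\sum_{u\ge v}w_u\,d(x_u,y_u)$. Let $P_v^x$ be the law on this space of the model started from state $x$ at $v$. Define
\[ \Gamma_v=\sum_{u\in D_1(v)}\theta_u\big(\Gamma_u+8\hat\delta(u)\big)=8\sum_{u>v}\theta_{vu}\,\hat\delta(u). \]
Consider Lemma \ref{lem:prod} with $a_0=w_v$, with $a_1,\dots,a_N$ the numbers $b_u\delta(u)$ for $u\in D_1(v)$, and with $\Gamma=\Gamma_v$. Then $\delta=\delta(v)$ and $\chi=\chi_v$. Let $\kappa_v$ be the least of the applicable values (a), (b), (c).

We prove the following by induction from the leaves to the root.
\begin{quote}
For all $x,x'\in\scrH_v$ we have $\bar d(P_v^x,P_v^{x'})\le\delta(v)\,d(x,x')$, and the pair $(P_v^x,P_v^{x'})$ satisfies $\sfT(\sum_{u\ge v}\kappa_u,\ \Gamma_v)$.
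\end{quote}
The measure $P_v^x$ is the product of the point mass at $x$ and the mixtures
\[ Q_u^x=\sum_yq_u(y|x)\,P_u^y,\qquad u\in D_1(v). \]
Coupling first the states at $u$ and then the subtrees below them gives $\bar d(Q_u^x,Q_u^{x'})\le b_u\delta(u)\,d(x,x')$. The first assertion follows from the recurrence for $\delta$. All state spaces have diameter at most 1, so Lemma \ref{lem:mix} shows that $(Q_u^x,Q_u^{x'})$ satisfies $\sfT(\sum_{u'\ge u}\kappa_{u'},\ \Gamma_u+8\hat\delta(u))$. Lemma \ref{lem:prod} now gives the second assertion. A leaf is the case $N=0$.

The measure $\nu$ is a mixture of the $P_\rho^x$. One more application of Lemma \ref{lem:mix}, followed by \eqref{eq:single}, gives
\begin{equation}\label{eq:total}
 \log\int e^f\,d\nu\le\sum_{v\in V}\kappa_v .
\end{equation}

\subsection{Parts (i) and (ii)}
By Lemma \ref{lem:prod}(a), $\kappa_v\le\frac32\cdot\frac18(1-\chi_v)\delta(v)^2$. We claim that also
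\[ \kappa_v\le(1+K\Theta)\cdot\tfrac18(1-\chi_v)\delta(v)^2 . \]
If $\delta(v)>1/8$, then $\Theta>1/64$ and the claim follows from the previous bound. If $\delta(v)\le1/8$, it follows from Lemma \ref{lem:prod}(c), since \eqref{eq:shares} gives
\[ \delta(v)\big(\delta(v)+\Gamma_v\big)=\delta(v)^2+8\sum_{u>v}b_{vu}\,\delta(u)\hat\delta(u)\le8\Theta . \]
Part (ii) now follows from \eqref{eq:total} and Lemma \ref{lem:S}. Dividing (ii) by $\lambda^2$ and letting $\lambda\to0$ gives (i).

\subsection{Part (iii)}
Write $\eps_0=\eps^2$, with $\eps\le1/16$ to be chosen. The hypothesis gives $b_u\theta_u\le\eps^2$ for all $u\ne\rho$. Put $\psi_v=\psi(\delta(v))$ and $\Psi=\sum_v\psi_v$.

We apply Lemma \ref{lem:prod}(c) when $\delta(v)\le1/8$. When $\delta(v)>1/8$ we apply Lemma \ref{lem:prod}(b), noting that then $\delta(v)^2\le64\psi_v$. By Lemma \ref{lem:S}, the result is
\begin{equation}\label{eq:errors}
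 \sum_v\kappa_v\le\frac S8-c\Psi+K(\mathcal E_1+\mathcal E_2),
\end{equation}
where
\[ \mathcal E_1=\sum_v\sum_{u\in D_1(v)}\theta_u^2\,\psi_v,\qquad
\mathcal E_2=\sum_{v:\,\delta(v)\le1/8}\ \sum_{k\ge1}\ \sum_{u\in D_k(v)}\chi_v\,\theta_{vu}\,\delta(v)^3\,\hat\delta(u). \]

In $\mathcal E_1$, the terms with $\theta_u\le\eps$ sum to at most $\eps\Psi$. If $\theta_u>\eps$, then $b_u<\eps<\theta_u$ and $\delta(v)=(b_u/\theta_u)\delta(u)$. Since $\psi(t\delta)\le t^2\psi(\delta)$ for $t\le1$, such a term is at most $b_u^2\psi_u\le\eps\psi_u$. Hence $\mathcal E_1\le2\eps\Psi$.

In $\mathcal E_2$, a term with $\hat\delta(u)\le2^{-k}\delta(v)$ is at most $2^{-k}\theta_{vu}\chi_v\psi_v$. By \eqref{eq:shares}, these terms sum to at most $\mathcal E_1$. Each remaining term has $\delta(v)<2^k\hat\delta(u)$, and we bound it in two ways:
\[ \theta_{vu}\,\delta(v)^3\hat\delta(u)\le8^k\theta_{vu}\,\psi_u,\qquad
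 \theta_{vu}\,\delta(v)^3\hat\delta(u)=b_{vu}\,\delta(v)^2\delta(u)\hat\delta(u)\le4^kb_{vu}\,\psi_u . \]
Since $b_{vu}\theta_{vu}\le\eps^{2k}$, one of $b_{vu}$ and $\theta_{vu}$ is at most $\eps^k$. So the term is at most $(8\eps)^k\psi_u$. Each $u$ has at most one ancestor at distance $k$, and therefore these terms sum to at most $16\eps\Psi$.

Altogether $\mathcal E_1+\mathcal E_2\le20\eps\Psi$. The constants in \eqref{eq:errors} do not depend on $\eps$, so we may choose $\eps\le c/(20K)$. Then $\sum_v\kappa_v\le S/8$, and \eqref{eq:total} completes the proof. \qed

\section{Proofs of Concentration Results}\label{sec:cors}

Both proofs use the formula \eqref{eq:ising} below for the variance in the Ising model.

\subsection{Corollary \ref{cor:constant}}
Apply Theorem \ref{thm:main} to $nf$, with $w_v=1$ and $b_v=b$. Part (ii) gives $C(T,b)^2\le\frac32S$. Expanding \eqref{eq:C} at $\lambda=0$ gives $\Var_\nu(nf)\le C(T,b)^2/4$, so $C(T,b)^2\ge S$ by \eqref{eq:ising}.

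The hypothesis of Theorem \ref{thm:main}(iii) reads $b\,\theta_v\le\eps_0$. It holds in case (i) because $\theta_v\le1$. It holds in case (ii) because siblings have equal shares, so that $\theta_v\le1/d$. \qed

\subsection{Corollary \ref{cor:levy}}
Take $w=\1_{A_k}$ in Theorem \ref{thm:main}(ii). By Markov's inequality, the marginal $\mu_k$ satisfies
\[ \mu_k\{f>t\}\le\exp\Big(-\frac{4|A_k|^2t^2}{3S_k}\Big) \]
for every 1-Lipschitz $f$ of mean zero. So both conditions are sufficient.

For necessity, take the Ising model, and let $f$ be the centered density of ones on $A_k$. Then $|f|\le1$, and $\Var f=S_k/(4|A_k|^2)$ by \eqref{eq:ising}. Integrating the tail bounds for $\pm f$ shows that this variance is $o(1)$ for a L\'evy family and $O(1/|A_k|)$ for a normal L\'evy family. \qed

\medskip
For example, let $A_k$ be the set of leaves of the complete $d$-ary tree of depth $k$, with $d\ge2$ and $b_v=b$. Then $S_k/|A_k|=1+\frac{d-1}d\sum_{j=1}^k(db^2)^j$, so the condition for a normal L\'evy family is $db^2<1$.

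\section{Ising model and Optimality of Theorem \ref{thm:main}}\label{sec:ising}

Let $\scrH=\{-1,1\}$, with the two points at distance 1. We consider the models $(\sigma_v)$ given by
\[ \EE[\sigma_v\mid\sigma_{\pi(v)}]=b_v\sigma_{\pi(v)}+h_v,\qquad|h_v|\le1-b_v . \]
The kernel at $v$ is $b_v$-Lipschitz, whatever the \emph{drift} $h_v$. The Ising model has no drifts and a uniform root. There $\EE\sigma_u\sigma_v=b_{uv}$, as one sees by conditioning on $\sigma_{u\wedge v}$. Hence
\begin{equation}\label{eq:ising}
 \Var\Big(\sum_vw_v\1_{\{\sigma_v=1\}}\Big)=\frac S4 ,
\end{equation}
as computed in \cite{Shriver} for constant $b$ and $w$. We now show that small drifts can push the exponential moment above the value suggested by \eqref{eq:ising}.

\subsection{Proof of Theorem \ref{thm:failure}}
Fix $d\ge2$ and $b\in(0,1)$, and take unit weights. Let $\delta_j$ be the value of $\delta$ at the root of the complete $d$-ary tree of depth $j$. Put $a_0=0$ and $a_j=b\,\delta_{j-1}$, so that $\delta_j=1+da_j$. Define polynomials $e_k(a)$ and a function $\Phi$ by
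\[ e^z(1+az)^d=\sum_{k\ge0}e_k(a)z^k,\qquad
 \Phi(a)=\frac{\big(a\,e_2'(a)\big)^2}{2d}+\frac{e_3(a)^2}{e_2(a)}+e_4(a)-\frac{e_2(a)^2}2 . \]

\begin{lem}\label{lem:fourth}
Fix $j\ge0$, and let $F=t\sum_v\sigma_v$ on the complete $d$-ary tree of depth $j$. For small $t>0$ there are drifts and a root mean, all $O(t)$, such that
\[ L_j\coloneqq\log\EE e^{F-\EE F}\ge\sum_{i=0}^jd^{j-i}\big(e_2(a_i)\,t^2+\Phi(a_i)\,t^4\big)-O(t^5). \]
The implied constants may depend on $d$, $b$ and $j$.
\end{lem}

\begin{proof}
Suppose the model of depth $j-1$ has been constructed. Let $g(\sigma)$ and $U(\sigma)$ be the conditional expectations of $F$ and $e^F$ in that model, given that the root spin is $\sigma$. Then $g(\sigma)=t\delta_{j-1}\sigma+g_0$ with $g_0=O(t^2)$.

Without drifts, the conditional second moment of $F$ would not depend on $\sigma$. The drifts are $O(t)$, so $U(\sigma)=1+g(\sigma)+Bt^2+O(t^3)$ with $B$ independent of $\sigma$. The line through the two points $(g(\pm1),U(\pm1))$ thus has slope $1+O(t^2)$ and intercept $1+O(t^2)$. We may therefore write
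\[ U(\sigma)=e^{\Lambda+\gamma}\big(1+g(\sigma)-\gamma\big),\qquad\gamma=O(t^2). \]
Averaging over $\sigma$ and using $1+z\le e^z$ shows that $\Lambda\ge L_{j-1}$.

Fix $x,y\in\RR$ and write $a=a_j$. Attach $d$ copies of this tree, with their drifts, to a new root. Give the new root spin $\sigma$ the mean $-xt$, and put $\tilde\sigma=\sigma+xt$. Choose the drift on each new edge so that the spin $\sigma_u$ of the child satisfies
\[ \EE[g(\sigma_u)\mid\sigma]-\gamma=ta\tilde\sigma-yt^2 . \]
This drift is $O(t)$, so it is allowed for small $t$, because $b<1$. By conditional independence of the copies,
\[ L_j=d\Lambda+dyt^2+\log\EE\big[e^{t\tilde\sigma}(1-yt^2+ta\tilde\sigma)^d\big]. \]
The first four moments of $\tilde\sigma$ are $0$, $1-x^2t^2$, $2xt+O(t^3)$ and $1+O(t^2)$. Factoring out $(1-yt^2)^d$ and expanding, we find
\[ L_j=d\Lambda+e_2t^2+\Big(-\frac{dy^2}2+ya\,e_2'-x^2e_2+2xe_3+e_4-\frac{e_2^2}2\Big)t^4+O(t^5), \]
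with all polynomials evaluated at $a$. For $x=e_3/e_2$ and $y=ae_2'/d$, the coefficient of $t^4$ is $\Phi(a)$. This completes the inductive step. The case $j=0$ is the same expansion with $a=y=\Lambda=0$.
\end{proof}

We have $2e_2(a)=(1+da)^2-da^2$. By Lemma \ref{lem:S}, the quadratic term in Lemma \ref{lem:fourth} is therefore $St^2/2$. Also $F-\EE F=n\lambda f$, where $\lambda=2t$ and $f$ is the centered density of ones, and $St^2/2=\lambda^2S/8$. Thus $C(T,b)^2>S$ for the tree of depth $j$ whenever
\begin{equation}\label{eq:positive}
 \sum_{i=0}^jd^{-i}\,\Phi(a_i)>0 .
\end{equation}

For (i), take $d=2$ and $j=1$, so that $a_1=b$. We have $\Phi(0)=-\frac1{36}$. At $a=1$ the values of $e_2,e_2',e_3,e_4$ are $\frac72,4,\frac{13}6,\frac78$, which gives $\Phi(1)=\frac{23}{252}$. So $\Phi(0)+\frac12\Phi(1)=\frac1{56}>0$, and \eqref{eq:positive} holds for $b$ near 1 by continuity.

For (ii), we compute
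\[ \lim_{a\to\infty}\frac{\Phi(a)}{a^4}=\frac{d(d-1)^2}2+\frac{\binom d3^2}{\binom d2}+\binom d4-\frac12\binom d2^2=\frac{d(d-1)(7d-d^2-1)}{36}. \]
This is positive for $2\le d\le6$. If $b\ge d^{-3/4}$, then $a_i^4\ge b^4(bd)^{4(i-1)}\ge b^4d^{i-1}$ for $i\ge1$. The terms in \eqref{eq:positive} are then bounded below by a positive constant for all large $i$, and \eqref{eq:positive} holds for all large $j$. \qed

\section{Comparison of Theorem \ref{thm:main} with related work}\label{sec:comparison}

The closest earlier result is Shriver's bound $C(T,b)^2\le\Delta^2=\sum_v\delta(v)^2$, and we have taken the setting, the function $\delta$ and the Ising benchmark from \cite{Shriver}. With unit weights and constant $b$, Lemma \ref{lem:prod}(a) and \eqref{eq:total} give the explicit estimate
\begin{equation}\label{eq:explicit}
 C(T,b)^2\le\Delta^2-b^2\sum_{v\text{ not a leaf}}\ \max_{u\in D_1(v)}\delta(u)^2 .
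\end{equation}
This is a strict improvement whenever $b>0$ and $n>1$. The right side is at most $(1+1/d)S$ on a complete $d$-ary tree, and equals $S$ on a path rooted at one end. By Lemma \ref{lem:S},
\[ S=(1-b^2)\Delta^2+b^2\delta(\rho)^2 , \]
and the gain over $\Delta^2$ can be an arbitrarily large factor. For instance, replace each edge of a complete binary tree by a path of length $L$, and take $b=e^{-1/L}$. Then $S$ is of order $nL$ and $\Delta^2$ is of order $nL^2$, uniformly in the depth.

Marton's inequality was extended to kernels that contract the transportation distance by Djellout, Guillin and Wu \cite{DGW}. General bounds in terms of coupling or mixing matrices appear in \cite{CCKR,KRag,KR,Paulin}, and bounds of this kind for trees in \cite{Kont,Li}. The matrix bounds control the range of each martingale increment separately. For the Ising magnetization, with parents revealed before children, the increment at $v$ has range $\delta(v)$. The sum of the squared ranges is therefore already $\Delta^2$. Bitseki Penda, Escobar-Bach and Guillin \cite{BEG} prove transportation inequalities for bifurcating chains. They allow unbounded state spaces and dependent siblings, which we do not. Peres and Roch \cite{PR} bound the exponential moments of linear estimators of the root state.

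On a path, $S/n\to(1+b)/(1-b)$. The same factor is sharp in the Hoeffding inequalities of Le\'on and Perron \cite{LP} and Fan, Jiang and Sun \cite{FJS}, which concern additive functionals of stationary chains under a spectral hypothesis. There the optimal constant is the asymptotic variance of the symmetric two-state chain. Theorem \ref{thm:failure} shows that, for broadcast models with Lipschitz kernels, the corresponding principle can fail once the tree branches, even for additive functionals.

Three familiar ideas enter our proof. The flow in Lemma \ref{lem:mix} is a maximal coupling, as in Marton's method. Singling out the child with the largest share in Lemma \ref{lem:prod}(a) is the idea of the heavy path decomposition \cite{ST}. The estimate \eqref{eq:Y} is a fourth-order refinement of Pinsker's inequality, of a kind going back to Kullback \cite{Kullback}. The exact constants on branching trees come from the variance bound in \eqref{eq:sel}, which lets us use all the children of a vertex at once with only a fourth-order loss.

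\end{document}
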